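# Signs and Uniqueness in Faulhaber's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulhaber asserted, and Knuth proved, that the $r$-fold sum of $m$th powers is a simple factor times a polynomial in $n(n+r)$. We strengthen this theorem in two ways. For every $r$ we find exactly which translates of $n(n+r)$ make the coefficients alternate in sign for all odd $m$, and which do so for all even $m$. We also prove, for all $r$ and $m$, that $n(n+r)$ is essentially the only polynomial through which a repeated sum can be decomposed. As a by-product, we show that just four repeated sums are perfect powers infinitely often.

---

In 1631 Johann Faulhaber [5] published formulas for the repeated sums defined by $\Sigma^0n^m=n^m$ and $\Sigma^{r}n^m=\sum_{j=1}^n\Sigma^{r-1}j^m$. Three of them, rewritten in terms of $u=n(n+r)$, are

$$\begin{aligned}
\Sigma^6n^4&=(2u+1)\,\Sigma^6n^2/15,\\
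\Sigma^4n^6&=(u^2-2u-1)\,\Sigma^4n^2/14,\\
\Sigma^2n^7&=(5u^3-10u^2+3u+6)\,\Sigma^2n^1/60.
\end{aligned}$$

Knuth [10] proved the general law behind these examples. For all positive integers $r$ and $m$ there is a polynomial $g_{r,m}$ in $u$ such that

$$\Sigma^rn^m=\begin{cases}g_{r,m}\,\Sigma^rn^1,&m\text{ odd},\\ g_{r,m}\,\Sigma^rn^2,&m\text{ even},\end{cases}\tag{1}$$

where $\Sigma^rn^1=\binom{n+r}{r+1}$ and $\Sigma^rn^2=\frac{2n+r}{r+2}\binom{n+r}{r+1}$. Chen, Fu, and Zhang [4] later extended such formulas to arithmetic progressions.

When $r=1$ the coefficients of $g_{r,m}$ alternate in sign. Schröder showed this in 1867 (see Kellner's account [9]), and Gessel and Viennot [6] gave a combinatorial explanation. The three formulas above show that the pattern breaks down for larger $r$. Cereceda [3] recovered a weaker form of it: the signs always alternate in powers of $y^2$, where

$$y=2n+r,\qquad y^2=4u+r^2.$$

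Alternation in powers of $y^2-c$ becomes a stronger property as $c$ grows, so Cereceda's theorem ($c=0$) does not contain Schröder's ($c=1$, $r=1$). We will find the largest admissible $c$ in every case. It is $1$ for odd exponents. For even exponents it is $4$ if $r\ge2$, and $7/3$ if $r=1$. For instance,

$$\begin{aligned}
\Sigma^6n^4&=(2w-15)\,\Sigma^6n^2/15,& w&=(n+2)(n+4);\\
\Sigma^4n^6&=(w^2-8w+14)\,\Sigma^4n^2/14,& w&=(n+1)(n+3);\\
\Sigma^2n^7&=(5w^3-85w^2+423w-255)\,\Sigma^2n^1/3840,& w&=(2n+1)(2n+3);\\
\Sigma n^8&=(5w^3-15w^2+36w-25)\,\Sigma n^2/405,& w&=3n^2+3n-1.
\end{aligned}$$

Our second question is whether a cubic or some higher polynomial could ever take the place of $n(n+r)$. By (1), the sum $\Sigma^rn^m$ is a polynomial in $n(n+r)$ whenever $m+r$ is even. Bilu, Brindza, Kirschenhofer, Pintér, and Tichy [2] proved that there is no other decomposition when $r=1$ or $m=1$. Bazsó, Pintér, and Srivastava [1] carried the case $r=1$ over to arithmetic progressions. The argument for $r=1$ depends on the fact that a single difference turns the sum into a monomial, and I know of no earlier treatment of general $r$ and $m$. We will settle all cases by reducing modulo a prime close to $m+r$.

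**A differential equation.** Fix $r\ge1$, and regard each $g_{r,m}$ as a polynomial in $y^2$. We collect these polynomials in two formal series,

$$U=\frac1{r+1}\sum_{k\ge0}(-4)^kg_{r,2k+1}\frac{\theta^{2k+1}}{(2k+1)!},\qquad
V=\frac2{(r+1)(r+2)}\sum_{k\ge0}(-4)^kg_{r,2k+2}\frac{\theta^{2k+2}}{(2k+2)!},$$

and we let $D_a$ denote the operator $d/d\theta+a\cot\theta$. The first lemma is a generating-function form of a recurrence in [3].

**Lemma 1.** *We have $D_rU+y^2V=1$ and $D_rV=U$.*

**Proof.** It suffices to prove this when $n$ is a positive integer. Put $z=e^t-1$. Summing the identity $e^{nt}-1=\sum_{k\ge1}\binom nkz^k$ a total of $r$ times gives

$$E(t)=\sum_{m\ge1}\Sigma^rn^m\,\frac{t^m}{m!}=\sum_{k\ge1}\binom{n+r}{k+r}z^k.$$

Since $dz/dt=1+z$ and $(k+r+1)\binom{n+r}{k+r+1}=(n-k)\binom{n+r}{k+r}$, we obtain

$$E'+\Bigl(\frac rz-n\Bigr)E=(r+1)\binom{n+r}{r+1}.$$

Here $r/z-n=\frac r2\coth\frac t2-\frac y2$. By (1) we have $E(2i\theta)=2i(r+1)\binom{n+r}{r+1}\Psi$, where $\Psi=U+iyV$. The equation therefore becomes

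$$D_r\Psi-iy\Psi=1,\tag2$$

and its real and imaginary parts give the lemma. ∎

Let us call a power series *nonnegative* if all of its coefficients are nonnegative.

**Lemma 2.** *If $a\ge0$ and $h$ is a power series in $\theta$, the equation $D_af=h$ has a unique power series solution $f=I_ah$ with no constant term. If $h$ is nonnegative, so is $I_ah$. If $a>0$, the coefficients of $\theta^{l+1},\theta^{l+3},\ldots$ in $I_a\theta^l$ are all positive.*

**Proof.** We have $\cot\theta=1/\theta-\sum_{j\ge1}\gamma_j\theta^{2j-1}$, where $\gamma_j=2\zeta(2j)/\pi^{2j}>0$. Thus $D_af=h$ says that

$$(k+a)f_k=h_{k-1}+a\sum_{j\ge1}\gamma_jf_{k-2j}\qquad(k\ge1),$$

where $f_k=0$ for $k\le0$. Each assertion follows by induction on $k$. ∎

The next identity is an instance of the classical factorization method for differential operators [8].

**Lemma 3.** $D_{b+1}D_{a-1}=D_aD_b+b+1-a$.

**Proof.** Expand both sides, using

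$$D_aD_b=\frac{d^2}{d\theta^2}+(a+b)\cot\theta\,\frac d{d\theta}+(a-1)b\cot^2\theta-b.\qquad∎$$

**Where the signs alternate.** The polynomial $g_{r,m}$ has degree $k=\lfloor(m-1)/2\rfloor$ in $y^2$, and its leading coefficient is positive. We say that it *alternates at* the real number $c$ if

$$(-1)^kg_{r,m}=\sum_{j=0}^ka_j\,(c-y^2)^j\qquad\text{with all }a_j\ge0,$$

and that it alternates *strictly* if all $a_j>0$. By the binomial theorem, alternation at $c$ implies strict alternation at every smaller number.

**Theorem 1.** *Fix $r\ge1$ and a parity for $m$, and let*

$$c_0=\begin{cases}1,&m\text{ odd};\\ 4,&m\text{ even and }r\ge2;\\ 7/3,&m\text{ even and }r=1.\end{cases}$$

*The polynomials $g_{r,m}$ alternate at $c$ for all $m$ of that parity if and only if $c\le c_0$. When $r\ge2$ the alternation is strict even at $c=c_0$.*

**Proof.** Lemma 1 gives $(D_r^2+y^2)U=r\cot\theta$ and $(D_r^2+y^2)V=1$. Lemma 3 gives $D_{r+1}D_{r-1}=D_r^2+1$. Hence

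$$D_{r+1}D_{r-1}U=r\cot\theta+(1-y^2)U,\qquad D_{r+1}D_{r-1}V=1+(1-y^2)V.\tag3$$

In each of the three cases we write $v=c_0-y^2$.

*Odd exponents.* The first equation of (3) says that $D_{r+1}\bigl(D_{r-1}U-\frac r{r+1}\bigr)=vU$. The series in parentheses has no constant term, because $U=\theta/(r+1)+\cdots$. Therefore $U=I_{r-1}\bigl(\frac r{r+1}+vI_{r+1}U\bigr)$, and iteration gives

$$U=\frac r{r+1}\sum_{j\ge0}v^j\,(I_{r-1}I_{r+1})^jI_{r-1}1.\tag4$$

Every term is nonnegative, by Lemma 2.

*Even exponents, $r\ge2$.* Put $Z=D_{r-1}V=\theta/(r+2)+\cdots$, and apply $D_{r-1}$ to the second equation of (3). Lemma 3 gives $D_{r+2}D_{r-2}=D_{r-1}D_{r+1}+3$, so

$$D_{r+2}D_{r-2}Z=(r-1)\cot\theta+vZ.$$

The constant term of $D_{r-2}Z$ is $\frac{r-1}{r+2}$. We can therefore invert as before, obtaining

$$V=\frac{r-1}{r+2}\sum_{j\ge0}v^j\,I_{r-1}(I_{r-2}I_{r+2})^jI_{r-2}1.\tag5$$

Again every term is nonnegative.

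In (4) and (5) the coefficient of $v^j$ comes from applying $I_{r-1}$ to a nonnegative series that begins with a positive multiple of $\theta^{2j}$ or $\theta^{2j+1}$, respectively. The last part of Lemma 2 therefore gives strictness when $r\ge2$.

*Even exponents, $r=1$.* Now (3) reads $V''+2\cot\theta\,V'=1+(v-\frac43)V$. Write $V=\sum_{k\ge1}V_k\theta^{2k}$ and note that $\gamma_1=\frac13$. We find $V_1=\frac16$ and

$$(2k+2)(2k+3)V_{k+1}=\Bigl(v+\frac{4(k-1)}3\Bigr)V_k+4\sum_{j=2}^k(k+1-j)\gamma_jV_{k+1-j}.$$

So each $V_k$ has nonnegative coefficients in $v$.

It remains to show that $c_0$ cannot be increased. In the last case this is clear from $g_{1,4}=(3y^2-7)/20$. In the other two cases, alternation at $c$ for all $m$ would make $U$ (or $V$) a nonnegative series in $\theta$ for every real $y$ with $y^2\le c$.

For fixed real $y$, equation (2) has a unique power series solution with no constant term. Consequently

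$$U+iyV=\frac1{\sin^r\theta}\int_0^\theta e^{iy(\theta-s)}\sin^rs\,ds,$$

and the series converge for $|\theta|<\pi$. As $\theta$ increases to $\pi$, the integral tends to $e^{i\pi y/2}J(y)$, where

$$J(y)=\int_{-\pi/2}^{\pi/2}\cos ys\,\cos^rs\,ds.$$

We have $J(1)>0$ and $J(2)=2\int_0^{\pi/4}\cos2s\,(\cos^rs-\sin^rs)\,ds>0$. It follows that $U\to-\infty$ if $y$ is slightly greater than $1$, and that $V\to-\infty$ if $y$ is slightly greater than $2$. A nonnegative series cannot behave in this way. ∎

Faulhaber's own variable corresponds to $c=r^2$. It therefore gives alternating signs for all odd exponents precisely when $r=1$, and for all even exponents precisely when $r\le2$.

**A prime near the degree.** For the question of uniqueness we use the notation

$$d=m+r,\qquad x=n+\frac r2,\qquad P(x)=\frac{d!}{m!}\,\Sigma^rn^m.$$

The polynomial $P$ is monic of degree $d$, and (1) shows that $P(-x)=(-1)^dP(x)$. We will need its next coefficient:

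$$P=x^d+d\beta x^{d-2}+\cdots,\qquad
\beta=\begin{cases}-r(d-1)/24,&m\ge2;\\ -(d^2-1)/24,&m=1.\end{cases}\tag6$$

For $m\ge2$, let $\partial=d/dx$. The central difference operator $(2\sinh\frac\partial2)^r=\partial^r+\frac r{24}\partial^{r+2}+\cdots$ takes $P$ to a multiple of $x^m$, and the coefficient of $x^{m-2}$ yields (6). For $m=1$, the zeros of $P$ are $-r/2,\,1-r/2,\ldots,r/2$, whose squares add up to $d(d^2-1)/12$.

Now consider what happens to one of Faulhaber's examples modulo 7:

$$72\,\Sigma^2n^7=x^9-6x^7+\tfrac{63}5x^5-10x^3+\tfrac{12}5x\equiv(x^7-x)(x^2+1)-2(x^3-x).$$

Only polynomials of low degree accompany $x^7$. Moreover $x^7$ has derivative zero, so differentiation can eliminate it. This device is familiar from Rédei's theory of lacunary polynomials [14], and it applies to every repeated sum.

**Lemma 4.** *Let $d=p+q$, where $p\ge5$ is prime and $0\le2q<p$. Then $P$ has $p$-integral coefficients, and its reduction modulo $p$ is*

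$$\bar P=(x^p-x)R+T,$$

*where $R$ is monic of degree $q$. If $m<p$, then $T=0$ and we put $\lambda=0$. If $m\ge p$, then $T$ is the reduction of $\frac{d!}{m!}\Sigma^rn^{m-p+1}$, with leading term $\lambda x^{q+1}$, where $\lambda=(q+1-r)/(q+1)$. In both cases*

$$W=R\bar P'-R'\bar P=-R^2+RT'-R'T\tag7$$

*has degree exactly $2q$.*

**Proof.** Recall that $e!$ times an integer-valued polynomial of degree $e$ has integer coefficients. Let $T_0=0$ if $m<p$, and let $T_0=\frac{d!}{m!}\Sigma^rn^{m-p+1}$ otherwise. Then $T_0$ is $p$-integral, since its degree is at most $q+1<p$.

As a polynomial in $n$, the quotient $(P-T_0)/p$ is integer-valued. In the first case this holds because $p$ divides $d!/m!$, and in the second it follows from Fermat's little theorem. Since $p^2$ does not divide $d!$, the polynomial $P-T_0$ is $p$-integral. Its reduction vanishes on $\mathbf F_p$, so it is a multiple of $x^p-x$.

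If $m\ge p$ we have $1\le r\le q$, and the leading coefficient of $T_0$ is

$$\frac{d!}{m!}\,\frac{(q+1-r)!}{(q+1)!}\equiv\frac{q!}{(q-r)!}\,\frac{(q+1-r)!}{(q+1)!}=\frac{q+1-r}{q+1}.$$

Finally, (7) follows from $(x^p-x)'=-1$. The coefficient of $x^{2q}$ in $W$ is $\lambda-1$. This equals $-1$ or $-r/(q+1)$, so it is not zero. ∎

**Lemma 5.** *Let $d\ge5$, let $p$ be the largest prime $\le d$, and let $q=d-p$. Then $2q<p$. Furthermore $d\ge6q-2$, unless $d=9$ or $d=10$.*

**Proof.** Nagura [12] proved that there is a prime strictly between $N$ and $6N/5$ for every integer $N\ge25$. Hence $5q<p$ when $p\ge29$. For $p=5,7,11,13,17,19,23$, the largest possible values of $q$ are $1,3,1,3,1,3,5$, and the assertions can be checked directly. ∎

**No other variable will do.** Equation (7) is a differential equation for $\bar P$ whose coefficients have low degree. Such an equation severely restricts the ways in which its solution can be decomposed.

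**Lemma 6.** *Let $A,B,L,M,W$ be polynomials over a field, with $A,B$ nonconstant and $L,W$ nonzero. If*

$$L\cdot A'(B)+M\cdot A(B)=W\qquad\text{and}\qquad\deg A(B)\ge\deg L+\deg W,$$

*then $W/L$ is a rational function of $B$.*

**Proof.** Let $b=\deg B$. Every polynomial $H$ has a unique expansion $H=\sum_{0\le i<b}x^iH_i(B)$, and in it $b\deg H_i\le\deg H-i$. Uniqueness gives $L_iA'+M_iA=W_i$ for each $i$. Therefore

$$L_iW_j-L_jW_i=(L_iM_j-L_jM_i)A.$$

When $i\ne j$ the left side has degree at most $(\deg L+\deg W-1)/b<\deg A$, so it must vanish. Choosing $i$ with $L_i\ne0$, we obtain $W/L=W_i(B)/L_i(B)$. ∎

Suppose now that $P=F\cdot A(B)$, where $F,A,B$ have complex coefficients and $A,B$ are nonconstant. We may take all three to be monic. We may also replace $B$ by $B-B(\xi)$, where $\xi$ is any chosen zero of $A(B)$, so that $B(\xi)=0$ and $A(0)=0$. Call such a factorization *normalized*.

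Let $p$ be as in Lemma 4, and let $\mathcal O$ be the ring of complex numbers that are integral over the $p$-integral rationals. All zeros of $P$ lie in $\mathcal O$. The zeros of $F$ and $B$ are among them, and the zeros of $A$ are values of $B$ at zeros of $P$. So $F,A,B$ have coefficients in $\mathcal O$. We fix a maximal ideal of $\mathcal O$ containing $p$, and use bars to denote reduction modulo that ideal.

**Lemma 7.** *Let $P=F\cdot A(B)$ be normalized, with $\deg F=f$, $\deg B=b$, and $\deg A\ge2$. Let $p$ and $q$ be as in Lemma 4, and assume that $d\ge b+2f+3q-1$. Then $W/(\bar B'\bar FR)$ is a rational function of $\bar B$, and $b$ divides $p-1$.*

**Proof.** Equation (7) has the form required in Lemma 6, with $L=\bar B'\bar FR$ and $M=\bar F'R-\bar FR'$. Since $b\le d/2<p$, we have $\deg L=b-1+f+q$. Our assumption therefore says that $d-f\ge\deg L+\deg W$, and the first assertion follows.

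Consequently $b$ divides $\deg W-\deg L=q+1-f-b$. It also divides $d-f$, so it divides $d-q-1=p-1$. ∎

**Theorem 2.** *Let $r$ and $m$ be any positive integers. If $\Sigma^rn^m=A(B(n))$, where $A$ and $B$ are complex polynomials of degree at least 2, then $m+r$ is even and $B(n)$ is a linear function of $n(n+r)$.*

**Proof.** Write $P=A(B(x))$ in normalized form, and let $b=\deg B$. If $b=2$, then $d$ is even and $B=(x-x_0)^2+\text{constant}$. The coefficient of $x^{d-1}$ in $P$ is then $-dx_0$, so $x_0=0$, as claimed.

We must show that $b\ge3$ is impossible. In that case $P=B^{d/b}\bigl(1+O(x^{-3})\bigr)$, where the $O$ refers to formal series in $1/x$. So (6) gives

$$B=x^b\bigl(1+b\beta x^{-2}+O(x^{-3})\bigr).\tag8$$

The degree $d$ is composite and at least 6. Choose $p$ and $q$ as in Lemma 5, noting that $1\le q\le p-3$.

Assume first that $d\ne10$. Then $d\ge b+3q-1$. For $d=9$ this reads $9\ge8$, and otherwise it follows from $b\le d/2$ and Lemma 5. Lemma 7 now applies with $F=1$. It shows that $b$ divides $d-(p-1)=q+1$, so $q\ge2$. It also shows that $W/R$ is a constant times $\bar B'\bar B^j\bigl(1+O(x^{-3})\bigr)$, where $(j+1)b=q+1$. By (8),

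$$W/R=(\lambda-1)\,x^q\bigl(1+(q-1)\beta x^{-2}+O(x^{-3})\bigr).$$

We can compute the same series from Lemma 4. Since $d\equiv q$, we have

$$R=x^q\bigl(1+q\beta x^{-2}+O(x^{-3})\bigr),\qquad
T=\lambda x^{q+1}\bigl(1+(q+1)\beta^*x^{-2}+O(x^{-3})\bigr).$$

Here $\beta^*$ is the value that (6) assigns to $\Sigma^rn^{m-p+1}$; it is immaterial when $\lambda=0$. Equation (7) gives

$$W/R=-R+T'-TR'/R=x^q\Bigl(\lambda-1+\bigl(2q\lambda\beta-(q+1)\lambda\beta^*-q\beta\bigr)x^{-2}+O(x^{-3})\Bigr).$$

The two expansions agree only if

$$\beta\equiv\lambda(q+1)(\beta-\beta^*)\pmod p.\tag9$$

When $m\ge p$, this means that $(q-r)\beta\equiv(q+1-r)\beta^*$.

*Case 1: $m>p$.* Here $\beta\equiv-r(q-1)/24$ and $\beta^*=-rq/24$. Thus (9) reduces to $r(2q-r)\equiv0$, contrary to $0<r<2q<p$.

*Case 2: $m=p$.* Here $r=q$, so (9) says that $\beta^*\equiv0$. But $\beta^*=-q(q+2)/24$, and $0<q<q+2<p$.

*Case 3: $m<p$.* Now (9) says that $\beta\equiv0$. Since $2\le q\le p-3$, neither $d-1$ nor $d+1$ is a multiple of $p$. By (6) we must have $m\ge2$ and $p\mid r$. Hence $r=p$ and $m=q$.

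For $1\le k<p$ we have the congruence of polynomials

$$p!\binom{n+p}{k+p}=(n+1)\cdots(n+p)\binom nk\Big/\binom{k+p}k\equiv(n^p-n)\binom nk.$$

Expanding $n^q$ in binomial coefficients, we get $p!\,\Sigma^pn^q\equiv(n^p-n)n^q$. Since $x\equiv n$ and $\binom dp\equiv1$, it follows that

$$\bar P=x^{q+1}(x^{p-1}-1).$$

Normalize $B$ so that it vanishes at $n=0$. Then $\bar A$ and $\bar B$ vanish at $0$, say to orders $a$ and $e$, and $ae=q+1$. If $a=1$, then $e=q+1\ge b$. If $a\ge2$, every zero of $\bar B$ is a multiple zero of $\bar P$, so it equals $0$. Either way $\bar B=x^b$.

Let $A_1(z)=\prod(z-\alpha)$, where the product runs over those zeros $\alpha$ of $A$, with multiplicity, for which $\bar\alpha\ne0$. Because $\bar B=x^b$, the zeros of $A_1(B)$ are exactly the zeros of $P$ whose reduction is nonzero. There are $p-1$ of these, and $n=-1,\ldots,-(p-1)$ account for all of them. Thus

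$$A_1(B)=(n+1)(n+2)\cdots(n+p-1).$$

This identity holds over the complex numbers. As a polynomial in $x$, its right side is the case $m=1$ of (6) with degree $p-1$. Comparison with (8) gives $\beta=-p(p-2)/24$. But $\beta=-p(d-1)/24$ and $d>p$, a contradiction.

*The case $d=10$.* Here $b=5$, $p=7$, and $q=3$. Completing the square gives $P=C^2+\text{constant}$, where $C$ is a monic quintic. Since $P$ is even, $C=x^5+b_1x^3+b_2x$. If $P_j$ denotes the coefficient of $x^{10-j}$ in $P$, we have

$$P_2=2b_1,\qquad P_4=b_1^2+2b_2,\qquad P_6=2b_1b_2,\qquad P_8=b_2^2.$$

In particular $b_1$ and $b_2$ are 7-integral rationals. Lemma 4 gives $\bar P=(x^7-x)(x^3+P_2x)+T$ with $\deg T\le4$. Therefore $P_4\equiv0$ and $b_2\equiv-P_2^2$, so

$$P_6\equiv-P_2^3,\qquad P_8\equiv P_2^4\pmod7.$$

If $m<7$, then $P_6\equiv-1$ and $P_8\equiv-P_2$. This requires both $P_2^3\equiv1$ and $P_2^3\equiv-1$. If $m\ge7$, then $1\le r\le3$, $P_6\equiv\lambda-1\equiv-r/4$, and $P_2=-15r/4\equiv-r/4$. This requires $P_2^2\equiv-1$, but $-1$ is not a square modulo 7. ∎

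Thus $\Sigma^rn^m$ is indecomposable when $m+r$ is odd. When $m+r$ is even, the polynomial that expresses it in terms of $n(n+r)$ cannot be decomposed any further.

**Allowing a cofactor.** Formula (1) removes a factor before changing the variable, so one might hope that a different factor would open the way to a variable of higher degree. In large degree, no factor of moderate size can do so.

**Theorem 3.** *There is an absolute constant $d_0$ with the following property. If $m+r\ge d_0$ and $\Sigma^rn^m=F(n)\,A(B(n))$, where $F,A,B$ are complex polynomials with $\deg F\le(m+r)/4$ and $\deg A\ge2$, then $\deg B\le2$.*

**Proof.** Suppose that $b=\deg B\ge3$, and put $f=\deg F$ and $h=d/24$. If $p=d-q$ is any prime in $(d-h,d\,]$, then

$$b+2f+3q\le\frac{d-f}2+2f+3q<\frac d2+\frac{3d}8+\frac d8=d.$$

By Lemma 7, every prime in this interval is congruent to 1 modulo $b$. The prime number theorem says that there are $(1+o(1))\,h/\log h$ primes in the interval. We show that this is too many, uniformly in $b$.

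If $b>\sqrt h$, the residue class contains at most $\sqrt h+1$ integers of the interval. If $b\le\sqrt h$ and $\varphi(b)\ge5$, the Brun–Titchmarsh inequality [11] bounds the number of its primes in the interval by

$$\frac{2h}{\varphi(b)\log(h/b)}\le\frac45\,\frac h{\log h}.$$

Only finitely many $b\ge3$ have $\varphi(b)\le4$. For each of them, the prime number theorem for arithmetic progressions gives at most $(\frac12+o(1))\,h/\log h$ such primes. ∎

The cofactors in (1) have degree at most $r+2$. Hence $g_{r,m}$ itself is an indecomposable polynomial in $u$ whenever $m\ge3r+8$ and $m+r\ge d_0$. I have not determined whether these two restrictions can be dropped.

**Perfect powers.** Schäffer [15] showed that $\Sigma n^m$ can be a $k$th power infinitely often, for a fixed $k\ge2$, only when $m=1$, 3, or 5. In those three cases it is a square infinitely often. Győry, Tijdeman, and Voorhoeve [7] made the result effective and allowed $k$ to vary; Pintér [13] describes later work. Lemma 4 extends the classification to all repeated sums, and only one more exception appears.

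**Theorem 4.** *Unless $(r,m)$ is $(1,1)$, $(1,3)$, $(1,5)$, or $(2,2)$, the polynomial $\Sigma^rn^m$ has at least three simple zeros, and the equation $\Sigma^rn^m=z^k$ has only finitely many solutions in integers $n,z,k\ge2$. These solutions can be effectively bounded. Each of the four exceptional sums is a square infinitely often.*

**Proof.** Schinzel and Tijdeman [16] proved that if a rational polynomial $Q$ has at least three simple zeros, then $Q(n)=z^k$ has finitely many integer solutions with $|z|>1$ and $k\ge2$, and these are effectively bounded. So for finiteness it is enough to count simple zeros.

When $d\le4$ the nonexceptional sums are $\Sigma n^2$, $\Sigma^2n^1$, and $\Sigma^3n^1$. They have three, three, and four simple zeros.

When $d\ge5$, choose $p$ as in Lemma 5. Every simple zero of $\bar P$ is the reduction of a simple zero of $P$. If $m<p$, then $\bar P=(x^p-x)R$ has at least $p-q\ge3$ simple zeros.

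If $m\ge p$, a zero of $\bar P$ of multiplicity $e\ge2$ is a zero of $W$ of multiplicity at least $e-1\ge e/2$. So $\bar P$ has at least $d-4q$ simple zeros. By Lemma 5 this number is at least 3 unless $d=6$, 9, or 10. The case $d=6$ is the exception $(1,5)$. Five pairs remain, and for them

$$\begin{aligned}
15\,g_{1,8}&=5u^3-10u^2+9u-3,& 10\,g_{1,9}&=u(u-1)(2u^2-3u+3),\\
60\,g_{2,7}&=5u^3-10u^2+3u+6,& 15\,g_{2,8}&=(2u-1)(u^2-3u+3),\\
30\,g_{3,7}&=u^3-2u^2-2u+6.
\end{aligned}$$

The three polynomials on the left do not vanish at $u=0$, nor at $u=-\frac14$, $-1$, $-2$, respectively. The zeros of the cofactor in (1) therefore remain simple. The two polynomials on the right each have a pair of simple nonreal zeros $u$, which yield four simple zeros $n$.

The exceptions with $r=1$ are Schäffer's. For the last one we have $\Sigma^2n^2=x^2(x^2-1)/12$ with $x=n+1$. This equals $(xs)^2$ for each of the infinitely many positive solutions of Pell's equation $x^2-12s^2=1$; the first gives $\Sigma^26^2=14^2$. ∎

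## References

[1] A. Bazsó, Á. Pintér, and H. M. Srivastava, "A refinement of Faulhaber's theorem concerning sums of powers of natural numbers," *Applied Mathematics Letters* **25** (2012), 486–489.

[2] Yu. F. Bilu, B. Brindza, P. Kirschenhofer, Á. Pintér, and R. F. Tichy, "Diophantine equations and Bernoulli polynomials," with an appendix by A. Schinzel, *Compositio Mathematica* **131** (2002), 173–188.

[3] José L. Cereceda, "A determinantal formula for the hyper-sums of powers of integers," arXiv:2207.14188 (2022).

[4] William Y. C. Chen, Amy M. Fu, and Iris F. Zhang, "Faulhaber's theorem on power sums," *Discrete Mathematics* **309** (2009), 2974–2981.

[5] Johann Faulhaber, *Academia Algebræ* (Augsburg, 1631). The formulas are quoted here from [10].

[6] Ira M. Gessel and Gérard Viennot, "Determinants, paths, and plane partitions," preprint, 1989.

[7] K. Győry, R. Tijdeman, and M. Voorhoeve, "On the equation $1^k+2^k+\cdots+x^k=y^z$," *Acta Arithmetica* **37** (1980), 233–240.

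[8] L. Infeld and T. E. Hull, "The factorization method," *Reviews of Modern Physics* **23** (1951), 21–68.

[9] Bernd C. Kellner, "Faulhaber polynomials and reciprocal Bernoulli polynomials," arXiv:2105.15025 (2021).

[10] Donald E. Knuth, "Johann Faulhaber and sums of powers," *Mathematics of Computation* **61** (1993), 277–294.

[11] H. L. Montgomery and R. C. Vaughan, "The large sieve," *Mathematika* **20** (1973), 119–134.

[12] Jitsuro Nagura, "On the interval containing at least one prime number," *Proceedings of the Japan Academy* **28** (1952), 177–181.

[13] Ákos Pintér, "Local obstructions and certified computations for perfect powers in power sums," arXiv:2610.33567 (2026).

[14] László Rédei, *Lacunary Polynomials over Finite Fields* (Amsterdam: North-Holland, 1973).

[15] J. J. Schäffer, "The equation $1^p+2^p+3^p+\cdots+n^p=m^q$," *Acta Mathematica* **95** (1956), 155–189.

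[16] A. Schinzel and R. Tijdeman, "On the equation $y^m=P(x)$," *Acta Arithmetica* **31** (1976), 199–204.
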